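\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conclusion}[theorem]{Conclusion}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bH}{{\mathbb H}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bV}{{\bf V}}
\newcommand{\forces}{\Vdash}
\newcommand{\rest}{{\restriction}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\rht}{{\rm ht}}
\newcommand{\col}{{\rm col}}
\newcommand{\lpr}{\leq_{\rm pr}}

\title{Historic forcing and chromatic numbers of subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 03E35, 05C63; Secondary 03E05, 05C15}
\keywords{Chromatic number, Galvin's problem, GCH, historic forcing}

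\begin{document}

\begin{abstract}
We prove that GCH is consistent with the existence of a graph of chromatic
number $\aleph_2$ having no subgraph of chromatic number $\aleph_1$. Thus GCH
does not imply a positive answer to a question of Galvin. More generally, for
any regular uncountable $\kappa$ it is consistent with GCH that some graph of
size and chromatic number $\kappa^+$ has no subgraph whose chromatic number is
uncountable and at most $\kappa$.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with gaps among the chromatic numbers of the subgraphs of a
graph. A colouring of the vertices of a graph $G$ is {\em proper\/} if no edge
is monochromatic, and $\chi(G)$ is the least number of colours in a proper
colouring. A subgraph is obtained by deleting vertices and edges. Galvin
\cite{Ga} asked whether $\chi$ has the intermediate value property: if
$0<\mu<\chi(G)$, must $G$ have a subgraph of chromatic number exactly $\mu$?
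For $\mu\leq\aleph_0$ this follows from the de Bruijn--Erd\H os compactness
theorem, so the first real case is $\mu=\aleph_1$, $\chi(G)=\aleph_2$.

Galvin showed that the version for induced subgraphs fails if
$2^{\aleph_0}=2^{\aleph_1}<2^{\aleph_2}$. Komj\'ath \cite{Ko88} forced a graph
of chromatic number $\aleph_2$ with no subgraph at all of chromatic number
$\aleph_1$; in his model GCH fails. In the other direction, Shelah \cite{Sh90}
proved that if $\bV={\bf L}$, then every graph of size and chromatic number
$\aleph_2$ has a subgraph of chromatic number $\aleph_1$. As far as we know, it
has remained open whether GCH gives a positive answer to Galvin's question (see
\cite[Problem 739]{Bl}, and \cite{Ko11} for background). We show that it does
not, already at $\aleph_2$, and that the gap can be arbitrarily wide (Conclusion
\ref{final}). No large cardinals are used. Graphs of large chromatic number
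whose {\em smaller\/} subgraphs are all countably chromatic are known to be
consistent with GCH (Baumgartner \cite{Ba}, Shelah \cite{Sh90}, Rinot
\cite{Ri}). The issue here is to control the subgraphs of full size as well.

Here is the plan. Let $\lambda=\kappa^+$. We add a graph $G$ on $\lambda$ and
then, for each $f:\lambda\to\kappa$, a function $g$ with countable range such
that every $g$--monochromatic edge of $G$ is $f$--monochromatic. If $f$ is
proper on a subgraph, then so is $g$. The difficulty is to keep
$\chi(G)=\lambda$. With conditions of size $<\kappa$ one would take many
conditions, each deciding the colour of a vertex, and amalgamate two isomorphic
ones, joining their two vertices. But $\lambda^+$ steps of such a forcing make
$2^\kappa>\lambda$. To keep GCH we add everything by initial segments, and then
the lower neighbours of a vertex are fixed before any of its colours is known.
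So we carry out the amalgamation argument in advance, in a preliminary
extension, and store its outcome in the following object.

\begin{definition}
\label{matrix}
A sequence $\langle k_j:0<j<\lambda\rangle$ of functions $k_j:\lambda\to\omega$
is a {\em separating matrix\/} if for every choice of functions
$\tau_j:\lambda\to\kappa$ and ordinals $i_j<\kappa$ (for $0<j<\lambda$) there
are $0<j<j'<\lambda$ such that $i_j=i_{j'}$, the set
\[R=\{\xi<\kappa\cdot j:k_j(\xi)=k_{j'}(\xi)\}\]
has size $<\kappa$, and $\tau_j\rest R=\tau_{j'}\rest R$.
\end{definition}

Think of $k_j(\xi)$ and $\tau_j(\xi)$ as the values of the $\xi$-th functions
$g$ and $f$ at the $j$-th vertex of some list, and of $i_j$ as the colour of
this vertex in an alleged proper colouring. The two vertices supplied by the
definition could have been joined without harm to any $g$. Since $R$ is small, a
diamond sequence will allow us to foresee this.

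We obtain the matrix by {\em historic forcing}. This method is due to Shelah and
Stanley \cite{ShSt}, and we use it in the form given to it by Ros{\l}anowski and
Shelah \cite{RoSh} in their work on the depth of Boolean algebras. A condition
remembers on which side of each past amalgamation each of its points stood. It
also has an official line, from which every point deviates only finitely often.
Extensions that respect the official line are called pure. Pure chains have
upper bounds, and any extension becomes pure after the official line is
rewritten. In \cite{RoSh} the finite sets of deviations bound the depth inside
each condition, while amalgamations produce chains in the generic algebra. For
us they colour the graph inside each condition with countably many colours, while
amalgamations produce monochromatic edges. Instead of generating the conditions
by induction, we list the few properties of their histories that we need. (For
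$\kappa=\aleph_1$ these conditions are countable, so the histories matter only
for larger gaps.) Pure extensions and rewriting are used a second time, for every
$\kappa$, in the forcing that adds $G$.

Some other ingredients are also borrowed. Promises about future rows of a generic
matrix go back to Prikry \cite{Pr}; for their use with chromatic numbers see
Komj\'ath \cite{Ko91}. The shape of our graph follows the $C$--sequence graphs of
Rinot \cite{Ri} and of Lambie-Hanson and Rinot \cite{LR}. Preparing a tree of
conditions, one for each possible behaviour of the names at a future vertex, is
Shelah's technique for forcing uniformization with GCH \cite{Sh77,Sh03}. Our
proofs use only textbook facts about forcing, as in \cite{Ku}.

The historic forcing is treated in Section 2 and the iteration in Section 3. The
chromatic numbers are computed in Section 4.
\medskip

\noindent{\bf Notation:}\qquad In forcing, $p\leq q$ means that $q$ is stronger
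than $p$. Forcing notions are quasi-orders, and $p,q$ are {\em equivalent\/} if
$p\leq q\leq p$. We also use the following conventions.
\begin{enumerate}
\item $\kappa$ is a fixed regular uncountable cardinal and $\lambda=\kappa^+$.
The product $\kappa\cdot j$ is the ordinal product.
\item Dotted letters are names, and $\Gamma$ names the generic filter. We
identify names that all conditions force to be equal.
\item A sequence $\langle u_j:j\in J\rangle$ of sets of ordinals is an {\em
increasing $\Delta$--system with heart $u^*$\/} if $u^*$ is an initial segment of
each $u_j$, and $u_j\setminus u^*$ lies below $u_{j'}\setminus u^*$ whenever
$j<j'$. If $\kappa^{<\kappa}=\kappa$, then every $\lambda$--sequence of members of
$[\lambda]^{<\kappa}$ has such a subsequence of length $\lambda$.
\item $\beta$ is a {\em limit point\/} of a set $A$ of ordinals if
$\beta=\sup(A\cap\beta)>0$.
\end{enumerate}

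\section{The historic forcing and the matrix it adds}
In this section we assume GCH. In the definition below $h^p$ is the history and
$m^p$ is the official line. The value $h^p(a,\beta)$ tells on which side of the
$\beta$-th amalgamation the point $a$ stood, and $*$ means that it took no side.

\begin{definition}
\label{defH}
A condition $p\in\bH$ consists of $u^p,\rht(p),h^p,m^p,k^p,E^p$ such that:
\begin{enumerate}
\item[$(\alpha)$] $u^p\in[\lambda]^{<\kappa}$, $\rht(p)<\kappa$, and
\[h^p:u^p\times\rht(p)\to\{0,1,*\},\quad m^p:\rht(p)\to\{0,1\},\quad
k^p:u^p\times[u^p]^2\to\omega;\]
\item[$(\beta)$] for each $a\in u^p$ the set
$D^p(a)=\{\beta<\rht(p):h^p(a,\beta)=1-m^p(\beta)\}$ is finite;
\item[$(\gamma)$] $E^p$ is a set of quadruples $(a,b,c,d)$ from $u^p$ with
$a<b<c<d$, and each of them has a {\em date\/} $\beta<\rht(p)$ such that
\[h^p(a,\beta)=h^p(d,\beta)=0,\qquad h^p(b,\beta)=h^p(c,\beta)=1,\]
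while for every other $\beta'<\rht(p)$
\[h^p(a,\beta')\in\{*,h^p(b,\beta')\},\qquad
h^p(c,\beta')\in\{*,h^p(d,\beta')\}.\]
\end{enumerate}
We view $E^p$ as a graph on $[u^p]^2$ in which $(a,b,c,d)$ joins $\{a,d\}$ to
$\{b,c\}$. We let $p\lpr q$ if
\begin{enumerate}
\item[(i)] $u^p\subseteq u^q$, $\rht(p)\leq\rht(q)$, $h^p\subseteq h^q$,
$m^p\subseteq m^q$, $k^p\subseteq k^q$ and $E^p\subseteq E^q$,
\item[(ii)] $D^q(a)=D^p(a)$ for all $a\in u^p$, and
\item[(iii)] if $(a,b,c,d)\in E^p$, $\xi\in u^q\setminus u^p$ and $\xi<c$, then
$k^q(\xi,\{a,d\})\neq k^q(\xi,\{b,c\})$.
\end{enumerate}
A {\em rewriting\/} of $q$ is obtained by changing $m^q$ in finitely many places;
clearly it is again a condition. We let $p\leq q$ if $p\lpr q'$ for some
rewriting $q'$ of $q$.
\end{definition}

\begin{lemma}
\label{basicH}
\begin{enumerate}
\item For each $p\in\bH$ the graph $E^p$ has a proper colouring
$\col^p:[u^p]^2\to\omega$.
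\item The relations $\lpr$ and $\leq$ are transitive, and every condition is
equivalent to each of its rewritings.
\item The union of a $\lpr$--increasing chain of length $<\kappa$ is a condition
and a $\lpr$--upper bound of the chain.
\item For each $p\in\bH$ and $\xi<\lambda$ there is $q$ with $p\lpr q$ and
$\xi\in u^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
1)\quad Give a pair $a<b$ the colour $(|D^p(a)|,|D^p(b)|)$, coded by an integer.
Let $(a,b,c,d)\in E^p$ have date $\beta$. By $(\gamma)$ we have
$D^p(a)\setminus\{\beta\}\subseteq D^p(b)$ and
$D^p(c)\setminus\{\beta\}\subseteq D^p(d)$. If $m^p(\beta)=0$, then
$D^p(a)\subsetneq D^p(b)$. If $m^p(\beta)=1$, then $D^p(c)\subsetneq D^p(d)$. In
both cases $\{a,d\}$ and $\{b,c\}$ get different colours.
\smallskip

\noindent 2)\quad Only the transitivity of $\leq$ needs an argument. Suppose
$p\lpr q'$ and $q\lpr r'$, where $q',r'$ are rewritings of $q,r$. Let $r''$ be the
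rewriting of $r'$ whose official line agrees with $m^{q'}$ below $\rht(q)$ and
with $m^{r'}$ elsewhere. Then $q'\lpr r''$, so $p\lpr r''$.
\smallskip

\noindent 3)\quad By (ii) the sets $D(a)$ do not grow along the chain, so
$(\beta)$ holds for the union. The date of $(a,b,c,d)$ is the only $\beta$ with
$h(a,\beta)=0$ and $h(b,\beta)=1$. Hence it does not change along the chain, and
$(\gamma)$ holds too. The remaining demands are immediate.
\smallskip

\noindent 4)\quad If $\xi\notin u^p$, add it with $h^q(\xi,\beta)=*$ for all
$\beta<\rht(p)$. Put $k^q(\xi,x)=\col^p(x)$ for $x\in[u^p]^2$, and let the other
new values of $k^q$ be $0$.
\end{proof}

We call $p_0,p_1\in\bH$ {\em isomorphic\/} if they have the same height and the
same official line, and there is an order isomorphism $H:u^{p_0}\to u^{p_1}$
carrying $h^{p_0},k^{p_0},E^{p_0}$ to $h^{p_1},k^{p_1},E^{p_1}$.

\begin{lemma}
\label{amalg}
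Suppose that $H$ is an isomorphism from $p_0$ to $p_1$, and that
$u^*=u^{p_0}\cap u^{p_1}$ is an initial segment of both $u^{p_0}$ and $u^{p_1}$.
Then $p_0,p_1$ have a common extension $q$. If moreover
$a,d\in u^{p_0}\setminus u^*$ and $a<H(a)<H(d)<d$, then we may demand that
$(a,H(a),H(d),d)\in E^q$ and
\[k^q(\xi,\{a,d\})\neq k^q(\xi,\{H(a),H(d)\})\quad\mbox{ for all }
\xi\in u^q\setminus u^*.\]
\end{lemma}

\begin{proof}
Note that $H$ is the identity on $u^*$. Let $\alpha=\rht(p_0)$,
$u^q=u^{p_0}\cup u^{p_1}$ and $\rht(q)=\alpha+1$. Extend $m^{p_0}$ by
$m^q(\alpha)=0$, and extend $h^{p_0}\cup h^{p_1}$ by
\[h^q(b,\alpha)=\left\{\begin{array}{ll}
*&\mbox{if }b\in u^*,\\
n&\mbox{if }b\in u^{p_n}\setminus u^*,\ n<2.
\end{array}\right.\]
Let $E^q$ be $E^{p_0}\cup E^{p_1}$, together with $(a,H(a),H(d),d)$ if $a,d$ are
given. The old quadruples satisfy $(\gamma)$ at $\beta'=\alpha$ because $u^*$ is
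an initial segment. The new one has date $\alpha$, since $H$ preserves histories.

Extend $k^{p_0}\cup k^{p_1}$ as follows. For $n<2$, $\xi\in u^{p_n}\setminus u^*$
and $x\in[u^{p_{1-n}}]^2\setminus[u^*]^2$ put
\[k^q(\xi,x)=2\cdot\col^{p_{1-n}}(x)+\varepsilon_\xi,\]
where $\varepsilon_\xi\in\{0,1\}$. All remaining values are $0$. If $a,d$ are
given, then for each $\xi\in u^q\setminus u^*$ one of the two values
$k^q(\xi,\{a,d\})$, $k^q(\xi,\{H(a),H(d)\})$ is old and the other is given by the
formula. We choose $\varepsilon_\xi$ so that they have different parities.

To check (iii), let $(a',b',c',d')\in E^{p_{1-n}}$ and
$\xi\in u^{p_n}\setminus u^*$, $\xi<c'$. Then $c',d'\notin u^*$, so the formula
applies to both $\{a',d'\}$ and $\{b',c'\}$, and it gives them different values.
Thus $p_0\lpr q$. Changing $m^q(\alpha)$ to $1$ shows that $p_1\leq q$.
\end{proof}

\begin{proposition}
\label{presH}
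The forcing $\bH$ adds no sequences of ordinals of length $<\kappa$ and satisfies
the $\lambda$--cc. It preserves cofinalities and GCH, and it preserves
$\diamondsuit_\kappa$.
\end{proposition}

\begin{proof}
By Lemma \ref{basicH}(2), every open dense set contains a pure extension of any
given condition. Together with Lemma \ref{basicH}(3) this gives the first
assertion. There are only $\kappa$ isomorphism types of conditions, so the chain
condition follows from the $\Delta$--system lemma and Lemma \ref{amalg}. As
$|\bH|=\lambda$, cofinalities and GCH are preserved.

Let $\langle S_\beta:\beta<\kappa\rangle$ be a diamond sequence, and let $p$ force
that $\dot X\subseteq\kappa$ and that $\dot C\subseteq\kappa$ is a club. Choose a
$\lpr$--increasing sequence $\langle p_\beta:\beta<\kappa\rangle$ above $p$ such
that $p_{\beta+1}$ decides ``$\beta\in\dot X$'' and forces some
$\epsilon_\beta>\beta$ into $\dot C$. Let
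$X=\{\beta:p_{\beta+1}\forces\beta\in\dot X\}$. Take a limit $\beta>0$ closed under
$\beta'\mapsto\epsilon_{\beta'}$ with $X\cap\beta=S_\beta$. Then $p_\beta$ forces
that $\beta\in\dot C$ and $\dot X\cap\beta=S_\beta$.
\end{proof}

\begin{theorem}
\label{getmatrix}
$\forces_{\bH}$ `` there is a separating matrix ''.
\end{theorem}

\begin{proof}
Let $\dot k$ name $\bigcup\{k^p:p\in\Gamma\}$. By Lemma \ref{basicH}(4) it is forced
to be a function on $\lambda\times[\lambda]^2$. Fix a function
$\varphi:\lambda\setminus\{0\}\to\lambda$ which takes each value $\lambda$ times and
satisfies $\varphi(j)<\kappa\cdot j$. Put $x_j=\{\varphi(j),\kappa\cdot j\}$ and
$\dot k_j(\xi)=\dot k(\xi,x_j)$. We show that this matrix is forced to be
separating.

Let $p^*\in\bH$, and let $\dot\tau_j,\dot\imath_j$ be names for objects as in
Definition \ref{matrix}. For each $j$ choose $p_j\geq p^*$, $i_j<\kappa$ and
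$t_j:u^{p_j}\to\kappa$ such that $x_j\subseteq u^{p_j}$ and
\[p_j\forces\mbox{`` }\dot\imath_j=i_j\ \mbox{ and }\
\dot\tau_j\rest u^{p_j}=t_j\mbox{ ''.}\]
(Take the union of a pure $\omega$--chain in which each term decides $\dot\tau_j$ on
the set $u$ of the previous term.) Call $j,j'$ {\em similar\/} if $i_j=i_{j'}$ and
there is an isomorphism from $p_j$ to $p_{j'}$ carrying $x_j,t_j$ to
$x_{j'},t_{j'}$. There are at most $\kappa$ similarity classes.

We now clean twice. For each $a<\lambda$ choose a set
$J_a\subseteq\varphi^{-1}[\{a\}]$ of $\lambda$ similar indices such that
$\langle u^{p_j}:j\in J_a\rangle$ is an increasing $\Delta$--system, with heart $v_a$.
Note that $a\in v_a$. Next choose $S\in[\lambda]^\lambda$ such that all members of
$\bigcup_{a\in S}J_a$ are similar, $\langle v_a:a\in S\rangle$ is an increasing
$\Delta$--system with heart $u^*$, and $S\cap u^*=\emptyset$.

Fix $a<b$ in $S$. Pick $j\in J_b$ such that $u^{p_j}\setminus v_b$ lies above $v_a$.
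Then pick $j'\in J_a$, $j'>j$, such that $u^{p_{j'}}\setminus v_a$ lies above
$u^{p_j}$. Now $u^{p_j}\cap u^{p_{j'}}=v_a\cap v_b=u^*$ is an initial segment of
both sets, $a\notin u^*$, and
\[a=\varphi(j')<b=\varphi(j)<\kappa\cdot j<\kappa\cdot j'.\]
Apply Lemma \ref{amalg} to the isomorphism from $p_{j'}$ to $p_j$, with this $a$ and
$d=\kappa\cdot j'$. By the lemma and clause (iii), the resulting condition $q$ forces
\[\{\xi<\kappa\cdot j:\dot k_j(\xi)=\dot k_{j'}(\xi)\}\subseteq u^*.\]
Since $|u^*|<\kappa$, $t_j\rest u^*=t_{j'}\rest u^*$ and $i_j=i_{j'}$, the condition
$q\geq p^*$ forces that $j,j'$ are as required.
\end{proof}

\section{The iteration and its basic properties}
We still assume GCH. The graph will be given by the sets $A_\alpha$ of lower
neighbours of its vertices. An approximation to it carries an official proper
colouring, which an extension is allowed to rewrite.

\begin{definition}
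\label{defladder}
\begin{enumerate}
\item A {\em ladder system of height\/} $\gamma<\lambda$ is a sequence
$\bar A=\langle A_\alpha:\alpha\leq\gamma\rangle$ of sets $A_\alpha\subseteq\alpha$
such that:
\begin{enumerate}
\item[(L1)] if $\beta<\alpha$ is a limit point of $A_\alpha$, then
$A_\beta=A_\alpha\cap\beta$;
\item[(L2)] if $\beta<\beta'$ are in $A_\alpha$, then
$A_{\beta'}\cap(\beta+1)=\emptyset$.
\end{enumerate}
Its {\em edges\/} are the pairs $\{\beta,\alpha\}$ with $\beta\in A_\alpha$.
\item The {\em level\/} of a colour $(n,n')\in\omega\times\omega$ is $n$. Given
$\bar A$ of height at least $\gamma$, a {\em tame colouring of height\/} $\gamma$ is
a function $g:\gamma+1\to\omega\times\omega$ whose levels are bounded on $A_\alpha$
for each $\alpha\leq\gamma$. For $f:\lambda\to\kappa$, we say that $g$ is
{\em $f$--good\/} if it is tame and every $g$--monochromatic edge is
$f$--monochromatic.
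\item A condition $s\in\bQ$ is a pair $(\bar A^s,e^s)$, where $\bar A^s$ is a ladder
system and $e^s$ is a proper tame colouring of the same height $\rht(s)$. We call
$e^s$ the {\em official colouring}. We let $s\leq t$ if $\bar A^s$ is an initial
segment of $\bar A^t$, and $s\lpr t$ if in addition $e^s\subseteq e^t$.
\end{enumerate}
\end{definition}

Every $s\in\bQ$ has pure extensions of all greater heights below $\lambda$: add
vertices with empty ladders.

\begin{lemma}
\label{bounded}
If $\bar A$ is a ladder system and $g$ is a tame colouring of height $\gamma$, then the
levels of $g$ are bounded on $A_\alpha\cap(\gamma+1)$ for every ladder $A_\alpha$ of
$\bar A$.
\end{lemma}

\begin{proof}
We may assume that $\alpha>\gamma$ and that $A_\alpha\cap(\gamma+1)$ is infinite. Let
$\beta\leq\gamma$ be the largest limit point of this set. By (L1), the set is the union
of $A_\beta$ and a finite set.
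\end{proof}

Let $s\in\bQ$, and let $g$ be either empty or a tame colouring of height at most
$\rht(s)$. We extend $g$ to a function $g[s]$ on $\rht(s)+1$. For $\alpha\notin\dom(g)$
let $n_\alpha\geq 2$ be the least integer exceeding all levels of $g$ on
$A^s_\alpha\cap\dom(g)$, and put
\[g[s](\alpha)=(n_\alpha,\ulcorner e^s(\alpha)\urcorner),\]
where $\ulcorner\cdot\urcorner:\omega\times\omega\to\omega$ is a fixed bijection. If
$\alpha^*\leq\rht(s)$, $\alpha^*\notin\dom(g)$ and
$A^s_{\alpha^*}\cap\dom(g)=\emptyset$, then $g[s,\alpha^*]$ is obtained from $g[s]$ by
changing the colour of $\alpha^*$ to $(1,0)$.

\begin{lemma}
\label{extend}
The colourings $g[s]$ and $g[s,\alpha^*]$ are tame, and their only monochromatic edges
are those of $g$. Hence they are proper if $g$ is proper or empty, and $f$--good if $g$
is $f$--good or empty.
\end{lemma}

\begin{proof}
Let $\beta\in A^s_\alpha$ and $\alpha\notin\dom(g)$. If $\beta\in\dom(g)$, then
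$\alpha\neq\alpha^*$ and $\alpha$ has a higher level than $\beta$. If
$\beta\notin\dom(g)$, then either one of $\alpha,\beta$ is $\alpha^*$ and their levels
differ, or their colours differ because $e^s$ is proper.

By Lemma \ref{bounded}, the levels are bounded on the part of any ladder $A^s_\alpha$
that lies in $\dom(g)$. By (L2), every element of $A^s_\alpha\setminus\dom(g)$ except the
first has no neighbour in $\dom(g)$, so its level is at most $2$.
\end{proof}

\begin{definition}
\label{defP}
By induction on $\xi\in[1,\lambda^+]$ we define a forcing notion $\bP_\xi$ and, if
$\xi<\lambda^+$, we choose a $\bP_\xi$--name $\dot f_\xi$ for a function from $\lambda$ to
$\kappa$. (The choice is specified after Proposition \ref{presP}.) A condition
$p\in\bP_\xi$ is a function on $\{0\}\cup w^p$, where $w^p\subseteq[1,\xi)$ and
$|w^p|\leq\kappa$, such that:
\begin{enumerate}
\item[$(\alpha)$] $p(0)\in\bQ$; we write $\rht(p)=\rht(p(0))$ and
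$A^p_\alpha=A^{p(0)}_\alpha$;
\item[$(\beta)$] for each $\eta\in w^p$, $p\rest\eta\in\bP_\eta$, $p(\eta)$ is a
$\bP_\eta$--name for a subset of $\lambda\times(\omega\times\omega)$, and $p\rest\eta$
forces that $p(\eta)$ is an $\dot f_\eta$--good colouring of height $\rht(p)$.
\end{enumerate}
We let $p\leq q$ if $p(0)\leq q(0)$, $w^p\subseteq w^q$, and
$q\rest\eta\forces p(\eta)\subseteq q(\eta)$ for all $\eta\in w^p$. We let $p\lpr q$ if in
addition $p(0)\lpr q(0)$. Finally, $\bP=\bP_{\lambda^+}$.
\end{definition}

\begin{lemma}
\label{raise}
Let $1\leq\eta\leq\xi\leq\lambda^+$ and $p\in\bP_\xi$.
\begin{enumerate}
\item Suppose that $p\rest\eta\leq q\in\bP_\eta$ and
$w^p\setminus\eta\subseteq w\subseteq[\eta,\xi)$, $|w|\leq\kappa$. Extend $q$ to a function
$r$ by letting $r(\zeta)$, for $\zeta\in w$, be the name for $p(\zeta)[q(0)]$, where
$p(\zeta)=\emptyset$ if $\zeta\notin w^p$. Then $p\leq r\in\bP_\xi$. The same is true with
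$p(\zeta)[q(0),\alpha]$, provided that $\rht(p)<\alpha\leq\rht(q)$ and
$A^q_\alpha\cap(\rht(p)+1)=\emptyset$.
\item $\bP_\eta$ is a complete suborder of $\bP_\xi$. If $p$ decides the value of a
$\bP_\eta$--name, then so does $p\rest\eta$.
\item If $p\leq q\in\bP_\xi$, then there is $q'$ equivalent to $q$, and differing from it
only in the official colouring, such that $p\lpr q'$. If $\alpha$ is as in {\rm (1)}, we may
demand that the official colour of $\alpha$ in $q'$ is $(1,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1)\quad By induction on $\zeta$ we see that $r\rest\zeta$ is a condition above
$p\rest\zeta$. At each coordinate apply Lemma \ref{extend} in the extension by $\bP_\zeta$.
\smallskip

\noindent 2)\quad Restriction to $\eta$ preserves the order, and by (1) every extension of
$p\rest\eta$ in $\bP_\eta$ is compatible with $p$.
\smallskip

\noindent 3)\quad Replace $e^{q(0)}$ by $e^{p(0)}[q(0)]$ or by $e^{p(0)}[q(0),\alpha]$, and
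use Lemma \ref{extend}. Since $\leq$ ignores official colourings, induction on $\zeta$ shows
that $q'\rest\zeta$ is a condition equivalent to $q\rest\zeta$.
\end{proof}

\begin{definition}
\label{defthread}
Let $\nu<\lambda$ be a limit ordinal. Let $\langle p_\beta:\beta<\nu\rangle$ be a
$\lpr$--increasing sequence in $\bP_\xi$ whose heights $\gamma_\beta$ are strictly
increasing, with supremum $\gamma$. A set $B\subseteq\gamma$ is a {\em thread\/} for this
sequence if:
\begin{enumerate}
\item[(T1)] putting $A_\gamma=B$ on top of the union of the ladder systems gives a ladder
system;
\item[(T2)] the union of the official colourings has level at most $1$ on $B$;
\item[(T3)] if $\beta<\beta'<\nu$, $\eta\in w^{p_\beta}$ and
$\alpha\in B\cap(\gamma_\beta,\gamma_{\beta'}]$, then $p_{\beta'}\rest\eta$ forces that
$p_{\beta'}(\eta)(\alpha)$ has level at most $1$.
\end{enumerate}
The {\em $B$--limit\/} $p$ of the sequence is defined as follows. Its ladder system is the
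one in (T1). Its official colouring is the union of the earlier ones, with the colour $(2,0)$
at $\gamma$. We let $w^p=\bigcup_{\beta<\nu}w^{p_\beta}$. For $\eta\in w^p$, $p(\eta)$ is the
name for $\bigcup\{p_\beta(\eta):\eta\in w^{p_\beta}\}$ extended by the colour $(n,0)$ at
$\gamma$, where $n$ is the least integer exceeding all levels of this union on $B$. (Here and
below, a name is given the value $\emptyset$ whenever its description makes no sense.)
\end{definition}

Note that $\emptyset$ is always a thread.

\begin{lemma}
\label{limit}
Let $B$ be a thread for $\langle p_\beta:\beta<\nu\rangle$.
\begin{enumerate}
\item Let $\eta\in\bigcup_{\beta<\nu}w^{p_\beta}$, and let $K\subseteq\bP_\eta$ be a generic
filter containing all $p_\beta\rest\eta$. Then the union of the values $p_\beta(\eta)^K$ is a
function on $\gamma$, its restrictions to the sets $\gamma_\beta+1$ are
$\dot f_\eta^K$--good, and its levels are bounded on $B$.
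\item The $B$--limit is a condition and a $\lpr$--upper bound of the sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
1)\quad Only the last assertion needs proof. Fix $\beta$ with $\eta\in w^{p_\beta}$. The
levels are bounded on $B\cap(\gamma_\beta+1)$ by (T1) and Lemma \ref{bounded}, and on the rest
of $B$ by (T3).
\smallskip

\noindent 2)\quad By (T1) and (T2), $p(0)\in\bQ$. Induction on $\eta$, using (1), shows that
$p\rest\eta$ is a condition above all $p_\beta\rest\eta$.
\end{proof}

\begin{proposition}
\label{presP}
For $1\leq\xi\leq\lambda^+$, the forcing $\bP_\xi$ adds no sequences of ordinals of length
$\leq\kappa$ and satisfies the $\lambda^+$--cc. It has a dense subset of size at most
$\lambda$ if $\xi<\lambda^+$, and at most $\lambda^+$ if $\xi=\lambda^+$. Consequently, it
preserves cofinalities and GCH.
\end{proposition}

\begin{proof}
By Lemma \ref{raise}, every open dense set contains a pure extension of greater height of any
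given condition. Taking $\emptyset$--limits, we can meet $\kappa$ open dense sets in turn. This
gives the first assertion.

Call $p$ {\em flat\/} if each $p(\eta)$, $\eta\in w^p$, is the canonical name of a function from
the ground model. Given $p_0$, choose conditions $p_{n+1}$ of increasing heights such that
$p_n\lpr p_{n+1}$ and $p_{n+1}$ decides all $p_n(\eta)$, $\eta\in w^{p_n}$. If $p$ is their
$\emptyset$--limit, then $p\rest\eta$ decides $p(\eta)$ for each $\eta\in w^p$, so $p$ is
equivalent to a flat condition. Thus flat conditions are dense, and $\lambda^\kappa=\lambda$
gives the bounds on their number.

By the $\Delta$--system lemma, among any $\lambda^+$ flat conditions there are two, $p$ and $q$,
which agree on the common part of their domains (in particular $p(0)=q(0)$). Induction on $\eta$
shows that $(p\cup q)\rest\eta$ is a condition above $p\rest\eta$ and $q\rest\eta$. This proves
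the chain condition. The last assertion follows by the usual counting of names.
\end{proof}

By Proposition \ref{presP}, every function from $\lambda$ to $\kappa$ in the extension by $\bP$
has a $\bP_\xi$--name for some $\xi<\lambda^+$, and each $\bP_\xi$ with $\xi<\lambda^+$ has at
most $\lambda^+$ names for such functions. So, by the usual bookkeeping, we choose the names
$\dot f_\xi$ in such a way that
\begin{enumerate}
\item[$(\circledast)$] $\forces_{\bP}$ `` every function from $\lambda$ to $\kappa$ is one of the
$\dot f_\xi$, $1\leq\xi<\lambda^+$ ''.
\end{enumerate}

\section{The graph and its chromatic numbers (in $\bV^{\bP}$)}
We keep the assumption of GCH. Let $\dot G$ be a $\bP$--name for the graph on $\lambda$ whose
edges are the edges of the ladder systems of the conditions in $\Gamma$.

\begin{proposition}
\label{small}
In $\bV^{\bP}$ the graph $\dot G$ has no triangles, and each of its subgraphs of chromatic number
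at most $\kappa$ has chromatic number at most $\aleph_0$.
\end{proposition}

\begin{proof}
A triangle would contradict (L2). Let $G'$ be a subgraph with $\chi(G')\leq\kappa$. Extend a
proper colouring of $G'$ arbitrarily to a function $f:\lambda\to\kappa$. By $(\circledast)$, $f$ is
the value of some $\dot f_\eta$. By Lemma \ref{raise}(1) and genericity, the union $g$ of the values
of the names $p(\eta)$, $p\in\Gamma$, maps all of $\lambda$ into $\omega\times\omega$. Every
$g$--monochromatic edge is $f$--monochromatic, so it is not an edge of $G'$.
\end{proof}

It remains to show that $\dot G$ itself has no proper colouring with $\kappa$ colours. Fix a
$\bP$--name $\dot F$ for a function from $\lambda$ to $\kappa$.

\begin{definition}
\label{defoff}
An {\em offspring\/} of $p\in\bP$ is a tuple $(q,\alpha,\ell,\tau,i)$ such that:
\begin{enumerate}
\item $p\leq q\in\bP$, $\rht(p)<\alpha\leq\rht(q)$ and $A^q_\alpha\cap(\rht(p)+1)=\emptyset$;
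\item $\ell:w^p\to\omega$, $\tau:w^p\to\kappa$, and for each $\eta\in w^p$
\[q\rest\eta\forces\mbox{`` }q(\eta)(\alpha)=(0,\ell(\eta))\ \mbox{ and }\
\dot f_\eta(\alpha)=\tau(\eta)\mbox{ '';}\]
\item $i<\kappa$ and $q\forces\dot F(\alpha)=i$.
\end{enumerate}
\end{definition}

If $p'\leq p$, then restricting $\ell$ and $\tau$ to $w^{p'}$ turns an offspring of $p$ into an
offspring of $p'$. The next lemma produces a vertex $\delta$ with prescribed colours. If a later
offspring could safely have been joined to $\delta$, then $\delta$ already has a neighbour of the same
$\dot F$--colour.

\begin{lemma}
\label{main}
Assume $\diamondsuit_\kappa$. Let $p\in\bP$ and $\ell:w^p\to\omega$. Then $p$ has an offspring
$(q,\delta,\ell,\tau,i)$ with the following property:
\begin{enumerate}
\item[$(\boxtimes)$] if $q$ has an offspring $(q',\delta',\ell',\tau',i)$ such that the set
\[R=\{\eta\in w^p:\ell(\eta)=\ell'(\eta)\}\]
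has size $<\kappa$ and $\tau\rest R=\tau'\rest R$, then $q$ forces that $\dot F$ is not a proper
colouring of $\dot G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=w^p$ as the union of a $\subseteq$--increasing continuous sequence
$\langle v_\beta:\beta<\kappa\rangle$ of sets of size $<\kappa$. By $\diamondsuit_\kappa$ there are
functions $\sigma_\beta:v_\beta\to\kappa$ and ordinals $i_\beta<\kappa$ such that for every
$\tau:w\to\kappa$ and $i<\kappa$
\[\{\beta<\kappa:\sigma_\beta=\tau\rest v_\beta\mbox{ and }i_\beta=i\}\quad
\mbox{ is unbounded in }\kappa.\]

By induction on $\beta<\kappa$ we define conditions $p^\tau_\beta$, for all $\tau:w\to\kappa$.At some steps $\beta$, called {\em successful}, we also choose a vertex $\alpha_\beta$. We write
$B_\beta=\{\alpha_{\beta'}:\beta'<\beta\mbox{ is successful}\}$. We keep the following demands:
\begin{enumerate}
\item[(a)] $p^\tau_0=p$, and for each $\tau$ the conditions $p^\tau_\beta$ are $\lpr$--increasing,
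with strictly increasing and continuous heights;
\item[(b)] $p^\tau_\beta(0)$, the height $\gamma_\beta$ and the set $w_\beta=w^{p^\tau_\beta}$ do
not depend on $\tau$;
\item[(c)] for $\eta\in w_\beta$, the name $p^\tau_\beta(\eta)$ depends only on
$\tau\rest(v_\beta\cap(\eta+1))$.
\end{enumerate}
\medskip

\noindent{\em Successor steps.}\quad Let $\bar p_\beta$ be $p^\tau_\beta$ for any
$\tau\supseteq\sigma_\beta$; by (b) and (c) this is well defined. Step $\beta$ is successful if
$\bar p_\beta$ has an offspring $(q_\beta,\alpha_\beta,\ell_\beta,\rho_\beta,i_\beta)$ such that
\begin{enumerate}
\item[$(\otimes)$] if $\eta\in w$ and $\ell_\beta(\eta)=\ell(\eta)$, then $\eta\in v_\beta$ and
$\rho_\beta(\eta)=\sigma_\beta(\eta)$.
\end{enumerate}
In this case we fix such an offspring. By Lemma \ref{raise}(3) we may assume that
$\bar p_\beta\lpr q_\beta$ and that the official colour of $\alpha_\beta$ is $(1,0)$. For
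$\tau:w\to\kappa$, let $\eta^\tau_\beta$ be the least $\eta\in v_\beta$ with
$\tau(\eta)\neq\sigma_\beta(\eta)$, or $\lambda^+$ if there is none. By (b) and (c),
$p^\tau_\beta\rest\eta^\tau_\beta=\bar p_\beta\rest\eta^\tau_\beta$. Put
$p^\tau_{\beta+1}(0)=q_\beta(0)$ and, for $\eta\in w^{q_\beta}$,
\[p^\tau_{\beta+1}(\eta)=\left\{\begin{array}{ll}
q_\beta(\eta)&\mbox{if }\eta<\eta^\tau_\beta,\\
p^\tau_\beta(\eta)[q_\beta(0),\alpha_\beta]&\mbox{if }\eta\geq\eta^\tau_\beta,
\end{array}\right.\]
where $p^\tau_\beta(\eta)=\emptyset$ if $\eta\notin w_\beta$. By Lemma \ref{raise}(1) this is a
pure extension of $p^\tau_\beta$. Whether $\eta<\eta^\tau_\beta$ depends only on
$\tau\rest(v_\beta\cap(\eta+1))$, so (c) is preserved. Observe that for $\eta\in w_\beta$ the vertex
$\alpha_\beta$ is forced to have level $0$ in the first case and level $1$ in the second.

If step $\beta$ is not successful, let $s$ be a pure extension of $p^\tau_\beta(0)$ by one vertex
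with an empty ladder. Put $p^\tau_{\beta+1}(0)=s$ and $p^\tau_{\beta+1}(\eta)=p^\tau_\beta(\eta)[s]$
for $\eta\in w_\beta$.
\medskip

\noindent{\em Limit steps.}\quad Let $\beta\leq\kappa$ be a limit ordinal and
$\gamma_\beta=\sup_{\beta'<\beta}\gamma_{\beta'}$. We check that $B_\beta$ is a thread for
$\langle p^\tau_{\beta'}:\beta'<\beta\rangle$. For successful $\beta'$ we have
$\gamma_{\beta'}<\alpha_{\beta'}\leq\gamma_{\beta'+1}$ and
$A_{\alpha_{\beta'}}\cap(\gamma_{\beta'}+1)=\emptyset$. This gives (L2) for $B_\beta$. It also shows
that each limit point of $B_\beta$ below $\gamma_\beta$ is $\gamma_{\beta'}$ for some limit
$\beta'<\beta$. There the construction has put
$A_{\gamma_{\beta'}}=B_{\beta'}=B_\beta\cap\gamma_{\beta'}$, so (L1) holds as well. Demands (T2) and
(T3) follow from what we said about the levels of the vertices $\alpha_{\beta'}$. If $\beta<\kappa$,
let $p^\tau_\beta$ be the $B_\beta$--limit. Its coordinate $\eta$ is computed from $B_\beta$ and the
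earlier names at $\eta$, so (a)--(c) are preserved.
\medskip

Let $\delta=\gamma_\kappa$ and $B=B_\kappa$. We now merge all the branches into a single function
$r$. Let $w^r=\bigcup_{\beta<\kappa}w_\beta$, and let $r(0)$ be the common coordinate $0$ of the
$B$--limits of the sequences $\langle p^\tau_\beta:\beta<\kappa\rangle$. Thus $A^r_\delta=B$. For
$\eta\in w^r$, let $r(\eta)$ be the $\bP_\eta$--name for the function described as follows. By
Proposition \ref{presP}, the sequence of values
$\langle\dot f_\zeta(\delta):\zeta\in w\cap(\eta+1)\rangle$ belongs to $\bV$. Take $\tau:w\to\kappa$
in $\bV$ extending it, and form the union of the values of the names $p^\tau_\beta(\eta)$, for
$\beta<\kappa$ with $\eta\in w_\beta$. By (c) the choice of $\tau$ does not matter. Finally, give
$\delta$ the colour $(0,\ell(\eta))$ if $\eta\in w$. If $\eta\notin w$, give it the colour $(n,0)$,
where $n$ is the least integer exceeding all levels on $B$.

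\begin{claim}
\label{merge}
For $1\leq\xi\leq\lambda^+$:
\begin{enumerate}
\item $r\rest\xi\in\bP_\xi$;
\item if $r\rest\xi\leq s\in\bP_\xi$, $\tau:w\to\kappa$, and $s$ forces
$\dot f_\zeta(\delta)=\tau(\zeta)$ for all $\zeta\in w\cap\xi$, then $p^\tau_\beta\rest\xi\leq s$ for
all $\beta<\kappa$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
We use induction on $\xi$.
\smallskip

\noindent 1)\quad Let $\eta\in w^r\cap\xi$, and let $K\subseteq\bP_\eta$ be a generic filter containing
$r\rest\eta$. Write $f=\dot f_\eta^K$ and $g=r(\eta)^K$, and let $\tau$ be as in the definition of
$r(\eta)$. Some $s\in K$ above $r\rest\eta$ forces $\dot f_\zeta(\delta)=\tau(\zeta)$ for all
$\zeta\in w\cap\eta$. By the inductive hypothesis, $p^\tau_\beta\rest\eta\in K$ for all $\beta<\kappa$.
So by Lemma \ref{limit}(1), $g$ is tame and the requirement for being $f$--good holds on all edges below
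$\delta$. It remains to consider an edge $\{\alpha_\beta,\delta\}$ with $g(\alpha_\beta)=g(\delta)$.

For such an edge necessarily $\eta\in w$ and $g(\alpha_\beta)=(0,\ell(\eta))$. As the level is $0$, we have
$\eta<\eta^\tau_\beta$. Hence $q_\beta\rest\eta=p^\tau_{\beta+1}\rest\eta\in K$ and
$q_\beta(\eta)=p^\tau_{\beta+1}(\eta)$. By Definition \ref{defoff}(2), $\ell_\beta(\eta)=\ell(\eta)$ and
$f(\alpha_\beta)=\rho_\beta(\eta)$. Now $(\otimes)$ gives $\eta\in v_\beta$, and using
$\eta<\eta^\tau_\beta$ once more we get
\[f(\alpha_\beta)=\rho_\beta(\eta)=\sigma_\beta(\eta)=\tau(\eta)=f(\delta).\]
Thus $g$ is $f$--good.
\smallskip

\noindent 2)\quad Clearly $p^\tau_\beta(0)\leq s(0)$ and $w_\beta\cap\xi\subseteq w^s$. Let
$\eta\in w_\beta\cap\xi$. For $\zeta\leq\eta$, $\dot f_\zeta(\delta)$ is a $\bP_\eta$--name, so
$s\rest\eta$ forces $\dot f_\zeta(\delta)=\tau(\zeta)$ for all $\zeta\in w\cap(\eta+1)$. Therefore
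$s\rest\eta\forces p^\tau_\beta(\eta)\subseteq r(\eta)\subseteq s(\eta)$.
\end{proof}

Choose $q\geq r$, $\tau:w\to\kappa$ and $i<\kappa$ such that $q$ forces $\dot F(\delta)=i$ and
$\dot f_\eta(\delta)=\tau(\eta)$ for all $\eta\in w$. By Claim \ref{merge}, $q\geq p^\tau_\beta$ for every
$\beta<\kappa$, and in particular $q\geq p$. Since $B$ lies above $\rht(p)$, the tuple
$(q,\delta,\ell,\tau,i)$ is an offspring of $p$.

To verify $(\boxtimes)$, let $(q',\delta',\ell',\tau',i)$ and $R$ be as there. As $|R|<\kappa$, we may choose
$\beta<\kappa$ such that $R\subseteq v_\beta$, $\sigma_\beta=\tau\rest v_\beta$ and $i_\beta=i$. Then
$\bar p_\beta=p^\tau_\beta\leq q$, so $(q',\delta',\ell'\rest w_\beta,\tau'\rest w_\beta,i_\beta)$ is an offspring
of $\bar p_\beta$. It satisfies $(\otimes)$, because $\tau'$, $\tau$ and $\sigma_\beta$ agree on $R$. Hence step
$\beta$ was successful. Since $\eta^\tau_\beta=\lambda^+$, we have $q_\beta=p^\tau_{\beta+1}\leq q$. So $q$ forces
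$\dot F(\alpha_\beta)=i=\dot F(\delta)$, while $\alpha_\beta\in B=A^q_\delta$.
\end{proof}

\begin{theorem}
\label{large}
Assume GCH and $\diamondsuit_\kappa$, and suppose that there is a separating matrix. Then
$\forces_{\bP}\chi(\dot G)=\lambda$.
\end{theorem}

\begin{proof}
Let $\langle k_j:0<j<\lambda\rangle$ be a separating matrix. Given $p_1\in\bP$ and a name $\dot F$ as above, we
find an extension of $p_1$ forcing that $\dot F$ is not proper. This is enough, as $\dot G$ has $\lambda$ vertices.

By induction on $j\in[1,\lambda)$ we choose a $\lpr$--increasing sequence of conditions $p_j$ with strictly
increasing heights, together with a $\subseteq$--increasing sequence of injections
$\pi_j:w^{p_j}\to\kappa\cdot j$. The injection $\pi_1$ is arbitrary. Given $p_j$ and $\pi_j$, apply Lemma
\ref{main} to $p_j$ and $k_j\circ\pi_j$, obtaining an offspring
\[(q_j,\delta_j,k_j\circ\pi_j,\rho_j,i_j).\]
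By Lemma \ref{raise}(3), let $p_{j+1}$ be a pure extension of $p_j$ equivalent to $q_j$. Extend $\pi_j$ by mapping
$w^{p_{j+1}}\setminus w^{p_j}$ injectively into the interval $[\kappa\cdot j,\kappa\cdot(j+1))$. At limit stages take
the $\emptyset$--limit of the conditions and the union of the injections.

Choose $\tau_j:\lambda\to\kappa$ with $\tau_j\circ\pi_j=\rho_j$. Let $j<j'$ and $R$ be given by Definition
\ref{matrix} for $\langle\tau_j,i_j:0<j<\lambda\rangle$. Since $q_j\leq p_{j'}$, the offspring chosen at stage $j'$
restricts to an offspring of $q_j$, and $i_{j'}=i_j$. Since $\pi_j\subseteq\pi_{j'}$,
\[\{\eta\in w^{p_j}:k_j(\pi_j(\eta))=k_{j'}(\pi_{j'}(\eta))\}=\pi_j^{-1}[R].\]
This set has size $<\kappa$, and $\rho_j,\rho_{j'}$ agree on it. By $(\boxtimes)$, the condition $q_j\geq p_1$ forces
that $\dot F$ is not proper.
\end{proof}

\begin{conclusion}
\label{final}
Assume GCH, and let $\kappa$ be a regular uncountable cardinal. There is a forcing extension with the same
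cofinalities in which GCH holds and there is a triangle-free graph $G$ such that $|G|=\chi(G)=\kappa^+$ and, for
every subgraph $G'$ of $G$,
\[\chi(G')\leq\aleph_0\quad\mbox{ or }\quad\chi(G')=\kappa^+.\]
In particular, if ZFC is consistent, then so is ZFC $+$ GCH $+$ ``some graph of size and chromatic number
$\aleph_2$ has no subgraph of chromatic number $\aleph_1$''.
\end{conclusion}

\begin{proof}
First add a Cohen subset of $\kappa$. This preserves cofinalities and GCH and forces $\diamondsuit_\kappa$. Next
force with $\bH$. By Proposition \ref{presH} and Theorem \ref{getmatrix}, the assumptions of Theorem \ref{large} now
hold. Finally force with $\bP$, and apply Propositions \ref{presP} and \ref{small} and Theorem \ref{large}.
\end{proof}

Together with the theorem of Shelah quoted in the introduction, this shows that Galvin's question for graphs of size
$\aleph_2$ is independent of ZFC $+$ GCH. Our argument uses the regularity of $\kappa$ both in Section 2 and in Lemma
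\ref{main}, and it leaves the following case open.

\begin{problem}
Is it consistent with GCH that some graph of chromatic number $\aleph_{\omega+1}$ has no subgraph whose chromatic
number is uncountable and at most $\aleph_\omega$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ba} J.~E. Baumgartner, {\em Generic graph construction}, J. Symbolic Logic 49 (1984), 234--240.

\bibitem{Bl} T.~F. Bloom, {\em Erd\H os problems}, www.erdosproblems.com.

\bibitem{Ga} F. Galvin, {\em Chromatic numbers of subgraphs}, Period. Math. Hungar. 4 (1973), 117--119.

\bibitem{Ko88} P. Komj\'ath, {\em Consistency results on infinite graphs}, Israel J. Math. 61 (1988), 285--294.

\bibitem{Ko91} P. Komj\'ath, {\em The chromatic number of some uncountable graphs}, in: Sets, graphs and numbers
(Budapest, 1991), Colloq. Math. Soc. J\'anos Bolyai 60, North-Holland, 1992, 439--444.

\bibitem{Ko11} P. Komj\'ath, {\em The chromatic number of infinite graphs --- a survey}, Discrete Math. 311 (2011),
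1448--1450.

\bibitem{Ku} K. Kunen, {\em Set theory. An introduction to independence proofs}, North-Holland, 1980.

\bibitem{LR} C. Lambie-Hanson and A. Rinot, {\em Reflection on the coloring and chromatic numbers}, Combinatorica 39
(2019), 165--214.

\bibitem{Pr} K. Prikry, {\em On a problem of Erd\H os, Hajnal and Rado}, Discrete Math. 2 (1972), 51--59.

\bibitem{Ri} A. Rinot, {\em Chromatic numbers of graphs --- large gaps}, Combinatorica 35 (2015), 215--233.

\bibitem{RoSh} A. Ros{\l}anowski and S. Shelah, {\em Historic forcing for Depth}, Colloq. Math. 89 (2001), 99--115.

\bibitem{Sh77} S. Shelah, {\em Whitehead groups may be not free, even assuming CH, I}, Israel J. Math. 28 (1977),
193--204.

\bibitem{Sh90} S. Shelah, {\em Incompactness for chromatic numbers of graphs}, in: A tribute to Paul Erd\H os,
Cambridge University Press, 1990, 361--371.

\bibitem{Sh03} S. Shelah, {\em Not collapsing cardinals $\leq\kappa$ in $(<\kappa)$--support iterations}, Israel J.
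Math. 136 (2003), 29--115.

\bibitem{ShSt} S. Shelah and L. Stanley, {\em A theorem and some consistency results in partition calculus}, Ann. Pure
Appl. Logic 36 (1987), 119--152.

\end{thebibliography}

\end{document}
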